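\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Freezing $L(\mathbb R)$ for reasonable forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\ADL}{AD^{L(\mathbb R)}}
\newcommand{\res}{\upharpoonright}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1.} }
\newcommand{\pf}{\par\bigskip\noindent{\sc Proof.} }
\newcommand{\done}[1]{\par\hfill $\square$ (#1)\par\bigskip}

\begin{document}
\maketitle

\section{Introduction.}

Neeman and Zapletal \cite{NZ1}, \cite{NZ2} proved from large cardinals that $L(\R)$ is immune to reasonable forcing. Following Foreman and Magidor \cite{FM}, a set generic extension $V[G]$ is \emph{reasonable} if $([\alpha]^\omega)^V$ remains stationary in it for every infinite $\alpha$. We shall be concerned with three statements about all such extensions.
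\begin{itemize}
\item \emph{Reasonable absoluteness:} $L(\R)^V$ and $L(\R)^{V[G]}$ satisfy the same formulas with parameters from $\R^V$.
\item The \emph{embedding theorem:} the same, with ordinal parameters as well.
\item The \emph{anti-coding theorem:} every set of ordinals in $V\cap L(\R)^{V[G]}$ belongs to $L(\R)^V$.
\end{itemize}

By work of Steel and Woodin (cf.\ \cite{St1}), if no set forcing at all changes the theory of $L(\R)$, then $\ADL$ holds in every set generic extension. Schindler asked whether reasonable forcings suffice for this, and conjectured that they do.

\head{Question} (\cite[Question 1]{S1}) Does reasonable absoluteness imply that $\ADL$ holds in $V$, and indeed in all set generic extensions of $V$?

\bigskip
As evidence, he showed that reasonable absoluteness yields an inner model with a strong cardinal. He later found that absoluteness for proper or semiproper forcing is much weaker, being equiconsistent with a remarkable cardinal \cite{S2}, \cite{S3}. The models used there are set generic extensions of $L$, so they do not bear on the question.

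We refute the conjecture by showing that its conclusion about generic extensions can fail.

\begin{thm}\label{model}
Suppose that $\ADL$ holds in every set generic extension. Then there is a transitive model $W$ of $ZFC+\ADL$ such that

(a) the embedding theorem and the anti-coding theorem for reasonable forcing hold in $W$, and

(b) some forcing in $W$ forces over $W$ that $\ADL$ fails.
\end{thm}

Thus the conclusions of the Neeman--Zapletal theorems are strictly weaker than absoluteness for all set forcing, even in consistency strength.

The proof goes through a description of reasonable absoluteness which does not mention forcing. For $\beta<\omega_1$ and $a\subset\beta$, let $C(a,\beta)$ consist of those subsets of $\beta$ which are ordinal definable from $a$ in $L(\R)$. Call a countable transitive set $N$ \emph{full} if $C(a,\beta)\subset N$ whenever $a,\beta\in N$ and $a\subset\beta$. Consider the following principle.

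\bigskip\noindent
{\bf (F)} For every regular $\theta>\omega_1$, club many countable $X\prec H_\theta$ have a full transitive collapse.

\begin{thm}\label{char}
Reasonable absoluteness implies {\rm (F)}. If $\ADL$ holds, then the following are equivalent.

(1) Reasonable absoluteness.

(2) The embedding theorem and the anti-coding theorem for reasonable forcing.

(3) {\rm (F)}.
\end{thm}

For projective determinacy, on the other hand, the step from $V$ to its generic extensions is valid. So $\ADL$ cannot be replaced by $PD$ in \ref{model}(b).

\begin{thm}\label{pd}
Suppose that $PD$ and reasonable absoluteness hold. Then $PD$ holds in every set generic extension.
\end{thm}

One part of the question is not settled here. Since $\ADL$ is true in $W$, we do not decide whether reasonable absoluteness implies $\ADL$ in $V$ itself. For the same reason we do not decide Question 2 of \cite{S1}, which asks whether every subset of $\omega_1$ can be coded into $L(\R)$ by reasonable forcing when $\ADL$ fails. By \ref{model}, failure of $\ADL$ in a generic extension is not enough for such coding.

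Several ideas below come from earlier work. The measures derived from a strong cardinal in Claim 3 are those of Woodin's proof of projective absoluteness (cf.\ \cite{St3}). The use of a leftmost embedding is modeled on the weak Dodd--Jensen lemma of Neeman and Steel \cite{NS}. Hulls which are full with respect to $L$ appear in \cite{S2}, and the way we use reasonableness in Section 3 goes back to \cite{FM} and \cite{NZ1}. The tree in Section 4 is specialized by Baumgartner's method, as in \cite{VW}. For coding with the help of an arbitrary set outside a countable model, compare \cite{FH}.

\section{Full hulls above one strong cardinal.}

In this section we assume that $\ADL$ holds in every set generic extension. We produce, in a generic extension, a transitive model of $ZFC+\ADL+{\rm (F)}$.

Premice, comparison, copying and the Dodd--Jensen lemma are as in \cite{St2}. ``Iterable'' means iterable for all set-sized stacks of trees. We need two further facts.

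\bigskip\noindent
{\bf (A)} (Steel, Woodin; cf.\ \cite[\S 8]{KW}, \cite{St1}.) Under our assumption $M_\omega^\sharp$ exists and is iterable. Hence so is $M_\omega^\sharp(a)$, for every set of ordinals $a$.

\bigskip\noindent
{\bf (B)} (Woodin; cf.\ \cite[\S 7]{St2}.) Let $S$ be an iterable proper class premouse over a countable set. Suppose that $S$ has infinitely many Woodin cardinals, all countable in $V$, and let $\beta$ be below the least one. Let $g\in V$ be $S$-generic for a poset on $\beta$. Then $C(a,\beta)\subset S[g]$ for all $a\subset\beta$ in $S[g]$.

\bigskip
The reason for (B) is that $\R$ is the set of reals of a symmetric collapse of $S'[g]$, for some generic iterate $S'$ of $S$ above $\beta$, and the collapse is homogeneous.

After forcing with $Col(\omega_1,\R)$ we may assume $CH$. Fix $A\subset\omega_1$ with $HC=L_{\omega_1}[A]$, and let $M=M_\omega(A)$. So $M$ contains all reals. We regard premice over $A$ as structures with a single constant for $A$, so that they have countable elementary substructures.

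Let $\psi$ be the conjunction of the following statements about a premouse.
\begin{itemize}
\item There is a largest cardinal $\nu$, it is a successor cardinal, and no extender on the sequence has critical point below $\nu$ and index above $\nu$.
\item There are $\lambda<\eta<\nu$ such that $\eta$ is inaccessible and $V_\eta\models$ ``$\lambda$ is strong.''
\end{itemize}
Let $\gamma$ be the least successor cardinal of $M$ with $M|\gamma\models\psi$.

There is such a $\gamma$ below the least Woodin cardinal $\delta_0$ of $M$. Indeed, let $\lambda_0$ be the least cardinal which is ${<}\delta_0$-strong in $M$. By reflection there is a pair $\lambda<\eta$ as above with $\eta<\lambda_0$. For each $\mu<\lambda_0$, the indices below $\lambda_0$ of extenders with critical point $\mu$ are bounded in $\lambda_0$. If $\nu_0\in(\eta,\lambda_0)$ is a singular cardinal of $M$ closed under these bounds, then $M|\nu_0^{++M}\models\psi$.

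Fix the least pair $(\lambda,\eta)$ witnessing $\psi$ in $M|\gamma$. For the rest of this section, $V_\beta$ means $V_\beta^M$.

Take a countable elementary substructure of $M_\omega^\sharp(A)$, and let $\alpha$ be its intersection with $\omega_1$. Its collapse is $M_\omega^\sharp(A\cap\alpha)$. Set $N=M_\omega(A\cap\alpha)$. Let $\bar\gamma,\bar\lambda$ be defined in $N$ as $\gamma,\lambda$ are in $M$, and set $\bar N=N|\bar\gamma$. So there is an elementary embedding of $\bar N$ into $M|\gamma$.

Enumerate the ordinals of $\bar N$ as $(\xi_n : n<\omega)$. An elementary embedding of $\bar N$ into $M|\gamma$ is determined by its sequence of values at the $\xi_n$. These sequences are the branches of a tree in $M$. Let
$$k\colon\bar N\rightarrow M|\gamma$$
be given by the \emph{leftmost} branch. By absoluteness, $k\in M$.

For the next two claims, let $X^+\prec M|\gamma$ be any countable substructure with $\ran(k)\subset X^+$ and $X^+\cap\omega_1=\alpha$. Let $k^+\colon P\rightarrow M|\gamma$ be the inverse of its collapse, and let
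$$\sigma=(k^+)^{-1}\circ k\colon\bar N\rightarrow P.$$
Then $P$ is a premouse over $A\cap\alpha$, iterable by the strategy pulled back along $k^+$.

\head{Claim 1} The comparison of $\bar N$ with $P$ ends in a common model $R$, and neither main branch drops. The iteration maps $i\colon\bar N\rightarrow R$ and $e\colon P\rightarrow R$ satisfy $i=e\circ\sigma$.

\pf Let $\cal T$ on $\bar N$ and $\cal U$ on $P$ be the trees of the comparison, with last models $Q_0$ and $R$. They are countable.

\head{Subclaim 1} If the main branch of $\cal T$ does not drop, then $Q_0$ is not a proper initial segment of $R$.

\pf Suppose that it is, and let $\xi$ be the height of $Q_0$. By $\psi$ and the initial segment condition, no extender of $N$ overlaps $\bar\gamma$. Applying $\cal T$ to $M_\omega^\sharp(A\cap\alpha)$ therefore gives an iterable premouse over $Q_0$ which is not $\omega$-small and in which $\xi$ is a cardinal. Comparison with this premouse shows:

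\medskip\noindent
$(*)$ Every bounded subset of $\xi$ which is definable over an $\omega$-small iterable premouse over $Q_0$ belongs to $Q_0$.

\medskip
No extender of $R$ overlaps $\xi$. Otherwise let $F$ be the first one to do so. By $(*)$, applied to the levels of $R$ below the index of $F$, $\xi$ is a cardinal up to that index. The critical point of $F$ is below the largest cardinal $\nu$ of $Q_0$, since $\nu$ is a successor cardinal. The initial segment condition then puts the trivial completion of $F\res\nu$ on the sequence of $Q_0$, with index above $\nu$. This contradicts $Q_0\models\psi$.

So $(*)$ applies to $R$ itself. If the main branch of $\cal U$ dropped, $R$ would project at or below the critical point of an extender used in $\cal U$, hence below $\xi$. So it does not drop, and $R$ is elementarily equivalent to $M|\gamma$. But $\xi$ is a successor cardinal of $R$ by $(*)$, and $R|\xi\models\psi$. This contradicts the minimality of $\gamma$.
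\done{Subclaim 1}

By the comparison lemma, one side does not drop and ends in an initial segment of the last model of the other. If this is the $\cal T$-side, then $R=Q_0$ by Subclaim 1. Then $R$ is sound, so the $\cal U$-side does not drop either. In any case, then, $e\colon P\rightarrow R$ exists and $R\trianglelefteq Q_0$.

Now $e\circ\sigma\colon\bar N\rightarrow R$ is elementary. As $\bar N$ is $\omega$-small and has no Woodin cardinal, its iteration strategy is unique, and the Dodd--Jensen lemma applies. Hence $R=Q_0$, the main branch of $\cal T$ does not drop, and
\begin{equation}\label{dj}
i(\xi_n)\le e(\sigma(\xi_n))\quad\mbox{for all }n.
\end{equation}

Copy $\cal U$ to $M$ along $k^+$. We get an iteration map $i'\colon M\rightarrow M'$ and an elementary $\tau\colon R\rightarrow M'|i'(\gamma)$ with $\tau\circ e=i'\circ k^+$. Since $i'$ fixes $HC$ pointwise,
$$i'(k)=i'\circ k=\tau\circ e\circ\sigma.$$
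By elementarity and the absoluteness of leftmost branches, $i'(k)$ is the leftmost elementary embedding of $\bar N$ into $M'|i'(\gamma)$. But $\tau\circ i$ is also such an embedding. Therefore
$$(e(\sigma(\xi_n)) : n<\omega)\le_{\rm lex}(i(\xi_n) : n<\omega).$$
With (\ref{dj}) this gives $i=e\circ\sigma$.
\done{Claim 1}

Set $\lambda_P=\sigma(\bar\lambda)$.

\head{Claim 2} There is a premouse $S$ as in (B) whose least Woodin cardinal is above $\lambda_P$ and which has the same sets of rank below $\lambda_P$ as $P$.

\pf Regard $\cal T$ as a tree on $N$, with iteration map $i\colon N\rightarrow Q$. Put $u=(V_{\bar\lambda})^N$, and let
$$Z=\{\,i(f)(e(c)) : f\in N,\ {\rm dom}(f)=u,\ c\in\sigma(u)\,\}.$$
Then $Z\prec Q$. Its transitive collapse $S$ is iterable by pulling back. The Woodin cardinals of $S$ are countable because those of $Q$ are.

An element of $Z\cap i(u)$ has the form $i(f)(e(c))$ with $f\colon u\rightarrow u$. Then $f\in\bar N$, and Claim 1 gives $i(f)(e(c))=e(\sigma(f)(c))$. So $Z\cap i(u)=e[\sigma(u)]$, and $i(u)$ collapses to $\sigma(u)$.
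\done{Claim 2}

We now use the strong cardinal to handle hulls which contain only a small part of $\ran(k)$. Let $B=V_{\lambda+2}$. Working in $M$, call a countable $X\subset B$ \emph{good} if the following holds. Whenever $X'\prec V_\eta$ is countable and $X'\cap B=X$, every set generic extension of the collapse of $X'$ is full.

\head{Claim 3} In $M$, the good sets are stationary in $[B]^\omega$.

\pf The sets $C(a,\beta)$ are computed correctly in $L_\eta(\R)$, so goodness is definable over $M|\gamma$ without parameters. If the claim fails, the least function $B^{<\omega}\rightarrow B$ witnessing this lies in $\ran(k)$. Then $X=\ran(k)\cap B$ is closed under it. As $X\in M$, it suffices to show that $X$ is good.

Work in $M$. Let $X'\prec V_\eta$ be countable with $X'\cap B=X$, and let $\bar X$ be its collapse. Let $\delta\ge\lambda$ be a cardinal in $X'$, collapsing to $\bar\delta$. Pick an extender in $X'$ whose ultrapower map $j$ has critical point $\lambda$ and satisfies $V_{\delta+2}\subset j(V_\lambda)$. Enumerate $X'\cap V_{\delta+2}$ as $z=(z_n : n<\omega)$, and set
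$$\mu_n=\{\,Y\subset (V_\lambda)^n : z\res n\in j(Y)\,\}.$$
Each $\mu_n$ is a $\lambda$-complete ultrafilter, and $\mu_n\in X'\cap B\subset\ran(k)$.

Let $Y_n=\bigcap(\mu_n\cap X)$. Consider the tree of finite sequences $s$ such that $s\res n\in Y_n$ for all $n\le{\rm lh}(s)$. Its image under $j$ has the branch $z$, so the tree itself has a branch $y$. Set
$$X^+=\{\,f(y\res n) : n<\omega,\ f\in\ran(k),\ {\rm dom}(f)=(V_\lambda)^n\,\}.$$
Then $\ran(k)\subset X^+\prec M|\gamma$. A function from $(V_\lambda)^n$ to $\omega_1$ in $\ran(k)$ is constant on some set in $\mu_n\cap X$, with value in $\ran(k)$. Hence $X^+\cap\omega_1=\alpha$. Let $P$ be the collapse of $X^+$.

The assignment
$$f(y\res n)\mapsto j(f)(z\res n),\qquad f\in X,\quad f\colon (V_\lambda)^n\rightarrow V_\lambda,$$
is well defined and preserves all formulas, evaluated in $V_\lambda$ and $j(V_\lambda)$ respectively. Its domain is $X^+\cap V_\lambda$. Its range is contained in $X'$, because $X\subset X'$. Its range also contains every $z_n$, and so it agrees with $X'$ on $V_{\delta+2}$. Passing to transitive collapses, we get $\bar\delta<\lambda_P$ and
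$${\cal P}(\bar\delta)\cap\bar X={\cal P}(\bar\delta)\cap P.$$

Back in $V$, let $S$ be given by Claim 2. It has the same subsets of $\bar\delta$ as $\bar X$. If $g$ is $\bar X$-generic for a poset on $\bar\delta$, then $g$ is $S$-generic, and $\bar X[g]$ and $S[g]$ have the same subsets of $\bar\delta$. By (B), $C(a,\bar\delta)\subset\bar X[g]$ for all $a\subset\bar\delta$ in $\bar X[g]$. Since $\delta$ can be taken arbitrarily large in $X'$, $X$ is good.
\done{Claim 3}

Force over $M$ with the continuous increasing sequences of good sets of countable successor length, ordered by end-extension. By Claim 3 this adds no $\omega$-sequences of ordinals, and the generic $G$ gives a continuous chain $(X_\xi : \xi<\omega_1)$ of good sets with union $B$ (cf.\ \cite{FJ}).

\head{Claim 4} $V_\eta[G]\models ZFC+\ADL+{\rm (F)}$.

\pf The forcing belongs to $V_\eta$ and adds no reals. So $V_\eta[G]$ is a model of $ZFC$ whose $L(\R)$ is $L_\eta(\R)$.

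In $M[G]$, let $X'\prec(V_\eta[G];\in,V_\eta)$ be countable with $G\in X'$. Then $X'\cap V_\eta$ lies in $M$ and is elementary in $V_\eta$. Moreover $X'\cap B=X_{X'\cap\omega_1}$ is good. The collapse of $X'$ is a set generic extension of the collapse of $X'\cap V_\eta$, so it is full. If $\theta\in X'$ is regular and uncountable, the collapse of $X'\cap H_\theta$ is then full as well. For fixed $\theta$, these traces contain a club.
\done{Claim 4}

\section{Absoluteness from full hulls.}

In this section we assume $\ADL$ and (F). We prove the embedding theorem and the anti-coding theorem.

By determinacy, every set in $L(\R)$ has the Baire property, well-ordered unions of meager sets formed in $L(\R)$ are meager, and each $C(a,\beta)$ is countable. We also use the following consequences of $\ADL$.

\bigskip\noindent
{\bf (C)} (Solovay; cf.\ \cite{MS}, \cite{St4}.) If $\R^\sharp$ exists, then every set of reals in $L(\R)$ has a scale each of whose norms is in $L(\R)$.

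\bigskip\noindent
{\bf (D)} (Woodin; cf.\ \cite{CK}.) In $L(\R)$, every ordinal definable set of reals has the form $\{x : L[S,x]\models\varphi(S,x)\}$ for some ordinal definable set of ordinals $S$.

\head{Claim 5} Every set has a sharp.

\pf Suppose that $Y$ is a set of ordinals without a sharp, and let $\delta>\sup(Y)$ be a singular cardinal. By the covering lemma, ${\cal P}(\delta)\cap L[Y]$ has size greater than $\delta$. Let $\theta=\delta^{++}$. Fix $f\colon H_\theta^{<\omega}\rightarrow H_\theta$ such that countable sets closed under $f$ are elementary in $H_\theta$ and have full collapses.

Take $U\supset\delta\cup\{\delta,Y\}$ of size $\delta$ and closed under $f$. Pick $Z\subset\delta$ in $L[Y]\setminus U$, and a countable $X\supset\{\delta,Y,Z\}$ closed under $f$. Then $X\cap U$ is closed under $f$ and has the same trace on $\delta$ as $X$. The collapse of $Z\cap X$ is constructible from that of $Y\cap X$. Fullness of the collapse of $X\cap U$ thus gives $Z'\subset\delta$ in $X\cap U$ with $Z'\cap X=Z\cap X$. By elementarity of $X$, $Z=Z'\in U$, a contradiction.
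\done{Claim 5}

Let $G$ be generic for a reasonable poset, which we take to be an ordering of a cardinal $\delta$. We first describe how a real $y\in V[G]$ is analyzed from $V$.

Let $z\in\R^V$, and let $Y\subset\delta$ code the poset, $z$, and the forcing relation for the digits of a name for $y$. Let $\theta$ be large and regular. In $V[G]$, club many countable $X\prec H_\theta^V$ contain $Y$ and $\delta$ and satisfy $G\cap D\cap X\ne\emptyset$ for all dense $D\in X$. By reasonableness and (F), some such $X$ lies in $V$ and has a full collapse.

Let $a$ and $\beta$ be the collapses of $Y$ and $\delta$. So $a$ codes $z$, a poset $\mathbb Q$ on $\beta$, and a $\mathbb Q$-name $\dot y$. The collapse $h$ of $G\cap X$ is a filter on $\mathbb Q$ which meets every dense set in $C(a,\beta)$, and $\dot y^h=y$.

In $V$, let $\cal G$ be the Polish space of filters on $\mathbb Q$ which meet every dense set in $C(a,\beta)$. Suppose that $F$ maps reals to ordinals, or to finite sequences of ordinals, and is ordinal definable from $z$ in $L(\R)$. Say that $p\in\mathbb Q$ \emph{gives $F$ the value $v$} if $F(\dot y^g)=v$ for comeager many $g\in\cal G$ containing $p$. The conditions which give $F$ some value are dense, and they form an element of $C(a,\beta)$. Hence:

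\medskip\noindent
$(**)$ For each such $F$, some $p\in h$ gives $F$ a value.

\medskip
The same applies to finite tuples of reals in place of $y$.

For each $E\subset\R^n$ in $L(\R)$, fix a scale as in (C). Let $T_E$ be its tree, and set $E^G=p[T_E]^{V[G]}$.

\head{Claim 6} $(\R;E)_{E\in L(\R)}\prec(\R^{V[G]};E^G)_{E\in L(\R)}$.

\pf Let $E\subset\R^n\times\R^l$ be in $L(\R)$, where $l\in\{0,1\}$, and let $E'$ be the complement of its projection to $\R^n$. We show that for every tuple $y$ in $V[G]$,
\begin{equation}\label{alt}
y\in (E')^G\quad\mbox{or}\quad\exists w\ (y,w)\in E^G.
\end{equation}
Let $(\varphi_m)$ and $(\varphi'_m)$ be the scales on $E$ and $E'$. Choose $z$ from which all these norms are ordinal definable in $L(\R)$. For $x\in E'$, let
$$F_m(x)=(0,\varphi'_0(x),\dots,\varphi'_m(x)).$$
For $x\notin E'$, let $F_m(x)$ be the lexicographically least sequence
$$(1,w(0),\varphi_0(x,w),\dots,w(m),\varphi_m(x,w))$$
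with $(x,w)\in E$, omitting $w$ if $l=0$. Then $F_{m+1}(x)$ extends $F_m(x)$.

By $(**)$, some $p_m\in h$ gives $F_m$ a value $v_m$. Given $m$, take $q\in h$ below $p_0,\dots,p_m$ which decides $\dot y\res(m+1)$. A typical $g\in\cal G$ containing $q$ yields $x=\dot y^g$ in $V$ with $x\res(m+1)=y\res(m+1)$ and $F_{m'}(x)=v_{m'}$ for all $m'\le m$. So the $v_m$ cohere, and their union gives a branch of $T_{E'}$ or of $T_E$ above $y$. This proves (\ref{alt}).

If finitely many projections of trees have empty intersection in $V$, they do so in $V[G]$. With the case $l=0$ of (\ref{alt}), this shows that $E\mapsto E^G$ respects Boolean operations, equality and rearrangements of variables. With the case $l=1$, it shows that the map respects projections.
\done{Claim 6}

Let $E_n\in L(\R)$ code the theory in $L(\R)$ of the reals and $n$ indiscernibles. The sequence $(E_n : n<\omega)$, which is $\R^\sharp$, is characterized by two kinds of conditions (cf.\ \cite{So}).

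The first kind consists of the syntactic conditions, including the requirement that existential statements about reals have real witnesses. Each instance is first order over some $(\R;E_0,\dots,E_n)$. By Claim 6, these conditions hold for $(E_n^G : n<\omega)$.

The second is well-foundedness of the models built on countable well-orders. Its failure is the existence of a branch through a tree obtained from the $T_{E_n}$ and the Shoenfield tree. That tree is well-founded in $V$, hence in $V[G]$.

So $(E_n^G : n<\omega)$ is the sharp of $\R^{V[G]}$. We get an elementary
$$j\colon L(\R)^V\rightarrow L(\R)^{V[G]}$$
which fixes each real and sends the indiscernibles onto the indiscernibles, in order. Every element of $L(\R)^{V[G]}$ has the form $j(F)(y)$, where $y\in\R^{V[G]}$ and $F$ is a function on $\R$ which is ordinal definable in $L(\R)^V$.

\head{Claim 7} $j$ is the identity on the ordinals, and every set of ordinals in $V\cap L(\R)^{V[G]}$ belongs to $L(\R)^V$.

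\pf Fix $y$, and let $a,\beta,\mathbb Q,\dot y,h$ be as above. Let $F\colon\R\rightarrow OR$ be ordinal definable in $L(\R)$, and let $p\in h$ give $F$ the value $v$. Apply (D) to $\{x : F(x)=v\}$, getting $S$ and $\varphi$. Every $g\in\cal G$ is generic over $L[S,a]$. So $p$ forces over $L[S,a]$ that $L[S,\dot y]\models\varphi(S,\dot y)$. Therefore $F(\dot y^g)=v$ for \emph{all} $g\in\cal G$ containing $p$.

The map $j$ fixes hereditarily countable sets, $C(a,\beta)$ among them, so $h\in j({\cal G})$. By elementarity,
\begin{equation}\label{val}
j(F)(y)=j(v).
\end{equation}
Thus every ordinal is in the range of $j$, which proves the first assertion.

Now let $Z\subset\zeta$ be in $V\cap L(\R)^{V[G]}$. By the first assertion we can write
$$Z=\{\xi<\zeta : j(F_\xi)(y)=1\}$$
for some $y$ and some sequence of functions $F_\xi\colon\R\rightarrow2$ which is ordinal definable in $L(\R)^V$. Let $U_\xi^v\in C(a,\beta)$ be the set of conditions giving $F_\xi$ the value $v$. The family
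$$\{U_\xi^1 : \xi\in Z\}\cup\{U_\xi^0 : \xi\in\zeta\setminus Z\}$$
lies in $V$ and is countable there. By $(**)$ and (\ref{val}), $h$ meets all its members. By $\Sigma^1_1$ absoluteness, so does some filter $h'\in V$. Members of $U_\xi^0$ and $U_\xi^1$ are incompatible, so
$$Z=\{\xi<\zeta : h'\cap U_\xi^1\ne\emptyset\}\in L(\R)^V.$$
\done{Claim 7}

\section{Coding when hulls are not full.}

In this section we assume reasonable absoluteness and derive (F). No determinacy and no core model is used.

We need almost disjoint coding \cite{JS} in the following form. Given distinct reals $r_\xi$ and arbitrary reals $e_\xi$, for $\xi<\omega_1$, there is a c.c.c.\ extension by a real $y$ such that $e_\xi$ is arithmetical in $(y,r_\xi)$, uniformly in $\xi$. The poset is a subset of $HC$.

\head{Claim 8} Neither in $V$ nor in a reasonable extension does $L(\R)$ contain an $\omega_1$-sequence of distinct reals.

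\pf By absoluteness it suffices to consider $V$. If there is such a sequence, there is one which is definable in $L(\R)$ from a real. By absoluteness, the same formula defines the same sequence in every reasonable extension.

Force with $Col(\omega_1,\R)$, and let $A\subset\omega_1$ code $HC$ and the sequence. Code $A$ by a real $y$, using the sequence. In the resulting proper extension, $A\in L(\R)$ and $\R\subset L[A,y]$. So $L(\R)$ has a well-ordering of the reals there. It has none after adding $\omega_1$ Cohen reals to $V$. This contradicts absoluteness.
\done{Claim 8}

In particular each $C(a,\beta)$ is countable. For $a\in V$, its enumeration in the canonical order of ordinal definability is the same in $V$ and in all reasonable extensions.

Suppose that (F) fails at $\theta$. By pressing down, there are $\delta\in[\omega_1,\theta)$ and $Y\subset\delta$ such that
$${\cal S}=\{X\prec H_\theta : X\mbox{ is countable},\ \delta,Y\in X,\ C(\bar Y,\bar\delta)\not\subset\bar X\}$$
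is stationary. Here bars denote images under the collapse of $X$. We shall contradict Claim 8.

Let $V_1$ be obtained by adding a Cohen real and then forcing with $Col(\omega_1,H_\theta^V)$. This extension is proper and has the $\omega_1$-approximation property (cf.\ \cite{H}): a subset of $\delta$ in $V_1$ lies in $V$ if its intersection with every countable set of $V$ does.

In $V_1$, fix a bijection $g\colon\omega_1\rightarrow\delta$ and an enumeration $(Z_\nu : \nu<\omega_1)$ of ${\cal P}(\delta)^V$. Let $b_\nu\colon\omega_1\rightarrow2$ be the characteristic function of $g^{-1}[Z_\nu]$. Let $T$ be the tree of proper initial segments of the $b_\nu$. By the approximation property, the $b_\nu$ are its only uncountable branches.

For $t\in T$, let $\nu(t)$ be the least $\nu$ with $t\subset b_\nu$, and set
$$T'=\{t\in T : \nu(s)<\nu(t)\mbox{ for all }s\subsetneq t\}.$$
Along $b_\nu$ the function $t\mapsto\nu(t)$ is bounded by $\nu$, so $T'$ has no uncountable chain. By \cite{BMR} there is a c.c.c.\ extension $V_2$ of $V_1$ with a function $f\colon T'\rightarrow\omega$ which is injective on chains.

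In $V_2$, list the following objects in order type $\omega_1$:
\begin{itemize}
\item the pairs $(t,f(t))$, for $t\in T'$;
\item one surjection from $\omega$ onto each nonzero countable ordinal;
\item the functions $g^{-1}\circ e$, for $e\colon\omega\rightarrow\delta$ in $V$.
\end{itemize}
Let $D\subset\omega_1$ code this list, the set $g^{-1}[Y]$, and the relation $g(\xi)<g(\zeta)$, by means of G\"odel pairing.

If $\alpha$ is closed under pairing, then $D\cap\alpha$ determines uniformly the collapse $(\delta_\alpha,Y_\alpha)$ of $(g[\alpha],Y\cap g[\alpha])$, together with the induced bijection from $\alpha$ to $\delta_\alpha$. Let $I$ be the set of such $\alpha$ with $Y_\alpha\in V$. For $\alpha\in I$, let $c_\alpha$ code the canonical enumeration of $C(Y_\alpha,\delta_\alpha)$, and set
$$R_\alpha=\R\cap L[D\cap\alpha,c_\alpha].$$
Each $R_\alpha$ is countable by Claim 8. Let
$$S^*=\Bigl\{\alpha\in I : R_\alpha\not\subset\bigcup_{\xi\in I\cap\alpha}R_\xi\Bigr\}.$$

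\head{Claim 9} In $V_2$, let $N$ be a countable elementary substructure of a large $H_\chi$ which contains all the objects above. If $X=N\cap H_\theta^V\in\cal S$, then $N\cap\omega_1\in S^*$.

\pf Let $\alpha=N\cap\omega_1$. Then $g[\alpha]=X\cap\delta$, so $\alpha\in I$ and $(\delta_\alpha,Y_\alpha)=(\bar\delta,\bar Y)$. The listed objects which lie in $N$ belong to $L[D\cap\alpha]$. As $R_\xi\subset N$ for $\xi\in I\cap\alpha$, it suffices to show that $R_\alpha\not\subset N$.

Pick $\bar Z\in C(\bar Y,\bar\delta)\setminus\bar X$, and let $Z\subset X\cap\delta$ be the set which collapses to $\bar Z$. So $Z\in V$. Let $z\colon\alpha\rightarrow2$ be the characteristic function of $g^{-1}[Z]$. Then $z\in L[D\cap\alpha,c_\alpha]$.

\medskip
\emph{Case 1.} $z\res\xi\in T\cap N$ for all $\xi<\alpha$.

The ordinals $\nu(z\res\xi)$ are below $\alpha$ and non-decreasing in $\xi$. They are not eventually constant. Otherwise $z\subset b_\nu$ for some $\nu<\alpha$, and $\bar Z$ would be the collapse of $Z_\nu\in X$. So $z\res\xi\in T'$ for cofinally many $\xi<\alpha$, and $\xi\mapsto f(z\res\xi)$ maps these $\xi$ injectively into $\omega$. Using the listed surjections, we see that $\alpha$ is countable in $L[D\cap\alpha,c_\alpha]$. A real of this model which codes $\alpha$ is not in $N$.

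\medskip
\emph{Case 2.} $z\res\xi\notin T\cap N$ for some $\xi<\alpha$.

By properness and elementarity there is $e\colon\omega\rightarrow\delta$ in $X$ with $g[\xi]\subset\ran(e)$. Let
$$r=\{n : e(n)\in Z\}=\{n : z(g^{-1}(e(n)))=1\}.$$
Then $r\in V\cap R_\alpha$. If $r$ were in $N$, then $e[r]=Z\cap\ran(e)$ would be $Z_\nu$ for some $\nu<\alpha$. We would get $z\res\xi=b_\nu\res\xi\in T\cap N$. So $r\notin N$.
\done{Claim 9}

For regular $\kappa\ge\theta$, let ${\cal S}_\kappa$ be the set, computed in $V$, of countable $X\subset H_\kappa$ with $X\cap H_\theta\in\cal S$. It is stationary in $V$, hence in $V_2$ by properness. By Claim 9, all but non-stationarily many of its members satisfy $X\cap\omega_1\in S^*$. In particular $S^*$ is stationary.

Let $V_3$ be obtained from $V_2$ by shooting a club $C$ through $S^*$ with countable closed conditions. This adds no $\omega$-sequences. It preserves the stationarity of each ${\cal S}_\kappa$, because it has generic conditions for every countable model whose intersection with $\omega_1$ is in $S^*$.

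For $\alpha\in C$, let $r_\alpha$ be the first real of $L[D\cap\alpha,c_\alpha]$ which differs from all $r_\xi$ with $\xi\in C\cap\alpha$. It exists since $\alpha\in S^*$. Let $e_\alpha$ be a real which codes the next point $\alpha'$ of $C$ together with $D\cap\alpha'$. Let $V_4=V_3[y]$, where $y$ codes the $e_\alpha$ by means of the $r_\alpha$. Each ${\cal S}_\kappa$ is still stationary in $V_4$, so $V_4$ is a reasonable extension of $V$.

\head{Claim 10} $(r_\alpha : \alpha\in C)\in L(\R)^{V_4}$.

\pf We recover the sequence by recursion from $y$, $\min(C)$ and $D\cap\min(C)$. Suppose that we have reached $\alpha\in C$, and know $D\cap\alpha$ and the earlier $r_\xi$. From $D\cap\alpha$ we read off $(\delta_\alpha,Y_\alpha)$. Since $Y_\alpha\in V$ and $V_4$ is reasonable, $L(\R)^{V_4}$ computes $c_\alpha$ correctly. This gives $r_\alpha$. From $y$ and $r_\alpha$ we get $e_\alpha$, and hence the next stage. At limit stages we take unions, using that $C$ is closed.
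\done{Claim 10}

Claim 10 contradicts Claim 8. So (F) holds.

\section{Getting the theorems.}

\noindent{\sc Proof} of \ref{char}. The first assertion, and with it $(1)\Rightarrow(3)$, was proved in Section 4. Claim 7 gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial.
\done{\ref{char}}

\noindent{\sc Proof} of \ref{model}. Let $\mathsf T$ be the theory $ZFC+\ADL+{\rm (F)}$. By Section 2, some generic extension contains a transitive model of $\mathsf T$, and hence a countable one. This is a $\Sigma^1_2$ statement, so it is true in $V$. We have therefore proved in $ZFC$:

\medskip\noindent
If $\ADL$ holds in every set generic extension, then $\mathsf T$ has a countable transitive model.

\medskip
Let $W$ be a transitive model of $\mathsf T$ of least height. Then (a) holds by \ref{char}, applied in $W$. If (b) failed, the displayed implication, applied in $W$, would give a transitive model of $\mathsf T$ of smaller height.
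\done{\ref{model}}

\noindent{\sc Proof} of \ref{pd}. We use the fact that $PD$ holds if and only if $M_n^\sharp(a)$ exists and is $\omega_1$-iterable for every $n$ and every hereditarily countable $a$. In that case these mice are unique (Martin--Steel, Neeman, Woodin; cf.\ \cite{MSW}). So for $a\subset\beta<\omega_1$ with $\beta$ closed under pairing, the canonical code of $M_n^\sharp(a)$ lies in $C(a,\beta)$.

Let $Y$ be a subset of an infinite cardinal $\delta$, and let $\theta>\delta$ be large and regular. By \ref{char}, (F) holds. So $M_n^\sharp(\bar Y)\in\bar X$ for club many countable $X\prec H_\theta$. By pressing down, there is a premouse $\cal N$ over $Y$ which collapses to $M_n^\sharp(\bar Y)$ for stationarily many $X$. Every countable elementary substructure of $\cal N$ embeds into one of these collapses, and so it is $\omega_1$-iterable.

Thus $V$ is closed under every operator $M_n^\sharp$. As usual, reflection of $Q$-structures gives full iterability by induction on $n$, and this closure passes to set generic extensions. So $PD$ holds in all of them.
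\done{\ref{pd}}

\section{Further remarks.}

Only a small class of reasonable forcings was needed in Section 4. Combined with Section 3, this has the following consequence.

\head{Fact 1} Assume $\ADL$. Suppose that the theory of $L(\R)$ with real parameters is preserved by those reasonable forcings which consist of a proper forcing, followed by shooting a club through a stationary subset of $\omega_1$, followed by a c.c.c.\ forcing. Then the embedding theorem and the anti-coding theorem hold for all reasonable forcings.

\pf Every extension to which absoluteness was applied in Section 4 has this form, with some steps possibly trivial. So (F) holds, and \ref{char} applies.
\done{Fact 1}

The analysis of new reals in Section 3 depends on finding the hull $X$ in the ground model. It therefore does not apply to forcings such as Namba forcing, which preserve stationary subsets of $\omega_1$ without being reasonable. We do not know whether \ref{model} has an analogue for absoluteness, with real parameters, under all stationary set preserving forcings.

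\end{document}
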